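\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem*{question}{Question}
\theoremstyle{definition}
\newtheorem*{example}{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\F}{\mathcal{F}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title{A Short Proof of the Local Limit Theorem for Cliques in $G(n,p)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Berkowitz's local limit theorem for the number of $r$-cliques in $G(n,p)$, where $r\ge3$ and $p\in(0,1)$ are fixed. The proof also improves his $\ell^\infty$ and $\ell^1$ error terms. It applies one elementary estimate for sums of locally dependent random variables twice: to the clique count, and then to a decoupled version of it.
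\end{abstract}

\maketitle

\section{Introduction}

Subgraph counts have been part of the theory of random graphs since the work of Erd\H{o}s and R\'enyi \cite{ER60}. Fix $p\in(0,1)$ and $r\ge 3$. Let $f_r$ be the number of $r$-cliques in $G(n,p)$, with mean $\mu$ and variance $\sigma^2$. It has been known since the 1980s that $(f_r-\mu)/\sigma$ is asymptotically normal (see \cite{Ruc88}). This determines the probabilities of intervals of length comparable to $\sigma=\Theta(n^{r-1})$, and it suggests a finer question.

\begin{question}
Does the Gaussian density also give the probability of each single value of $f_r$?
\end{question}

Berkowitz \cite{Ber18} showed that it does. For every small $\tau>0$ he obtained a pointwise error of $O(\sigma^{-1}n^{-1/2+\tau})$ and an $\ell^1$ error of $O(n^{-1/2+\tau})$. We give a short proof of both results, in the following stronger form.

\begin{thm}\label{sup}
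Uniformly in $m\in\mathbb{Z}$,
\[
\Pr[f_r=m]=\frac{1}{\sqrt{2\pi}\,\sigma}e^{-\frac{(m-\mu)^2}{2\sigma^2}}+O\left(\frac{1}{\sigma n}\right).
\]
\end{thm}

\begin{thm}\label{L1}
\[
\sum_{m\in\mathbb{Z}}\left|\Pr[f_r=m]-\frac{1}{\sqrt{2\pi}\,\sigma}e^{-\frac{(m-\mu)^2}{2\sigma^2}}\right|=O\left(\frac{\sqrt{\log n}}{n}\right).
\]
\end{thm}

\subsection{Related Results}
For constant $p$, the local limit theorem for triangles is due to Gilmer and Kopparty \cite{GK16}, and Berkowitz \cite{Ber16} made it quantitative. After \cite{Ber18}, Sah and Sawhney \cite{SS22} treated all connected graphs, and Sah, Sawhney and Zhu \cite{SSZ24} treated joint counts. For $p\to0$, triangles were studied by R\"ollin and Ross \cite{RR15} and by Ara\'ujo and Mattos \cite{AM23}. Recently Cohen Antonir, Hoshen and Zhukovskii \cite{CHZ26} covered cliques for all $n^{-2/(r-1)}\ll p\le 1/2$. For constant $p\le1/2$ their pointwise error is $O(\sigma^{-1}n^{-1+\varepsilon})$. We consider only cliques and constant $p$.

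Both of our tools have appeared before. The first is decoupling by repeated use of Cauchy--Schwarz. This comes from \cite{Ber18}, which builds on \cite{GK16}, as does the idea of tuning the sizes of the decoupled vertex classes to the frequency. The second is Theorem~\ref{local} below. Up to constants it follows from the cumulant bounds of F\'eray, M\'eliot and Nikeghbali \cite{FMN13,FMN17}, who applied them to subgraph counts. We prove it directly, by adapting an induction that Barvinok \cite{Bar24} uses to exclude zeros of partition functions. For earlier uses of zero-free regions in central and local limit theorems, see \cite{LPRS16,JPSS22}.

The simplification comes from combining the two. The proofs in \cite{Ber18,SS22,CHZ26} split the decoupled count into a linear part and a remainder, and control the remainder by hypercontractivity or by computing high moments. We apply Theorem~\ref{local} to the whole decoupled count, so there is no remainder. The only delicate quantity left is one variance, which is a sum of nonnegative terms on average. We need no Fourier--Walsh expansion, hypercontractivity or Stein's method, and a single decoupling scheme covers all the large frequencies.

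\subsection{High Level Overview of Techniques}
By Fourier inversion, we need to estimate $\E e^{i\theta f_r}$ for $|\theta|\le\pi$. Call $Y$ an \emph{$(N,D)$-local sum}, where $N,D\ge1$, if $Y=\sum_j Y_j$ has at most $N$ terms and, for some finite family $(x_e)$ of independent Bernoulli variables,
\begin{itemize}
\item each $Y_j$ is a real function of the variables $(x_e)_{e\in I_j}$, with $|Y_j|\le1$;
\item for each $j$, at most $D$ indices $l$ (counting $l=j$) satisfy $I_l\cap I_j\ne\varnothing$.
\end{itemize}

\begin{thm}\label{local}
Let $Y$ be an $(N,D)$-local sum.
\begin{enumerate}
\item[(a)] If $z\in\mathbb{C}$ and $|z|\le 1/(8D)$, then
\[
\E e^{z(Y-\E Y)}=\exp\left(\tfrac12z^2\Var(Y)+R\right)\quad\text{with }|R|\le 50ND^2|z|^3.
\]
\item[(b)] If $\theta\in\mathbb{R}$ and $|\theta|\le \Var(Y)/(200ND^2)$, then $|\E e^{i\theta Y}|\le \exp(-\theta^2\Var(Y)/4)$.
\end{enumerate}
\end{thm}

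\subsubsection{Small frequencies}
The count $f_r$ is a local sum with $D=O(n^{r-2})$. So part (a) handles $|\theta|\le cn^{2-r}$ for a small constant $c$.

\subsubsection{Large frequencies}
To reach larger $\theta$ we use decoupling to make $D$ smaller.

\begin{example}
Let $r=3$, and let $W$ and $V$ be disjoint sets of $M$ and $n/2$ vertices. Resample the edges between $W$ and $V$, and subtract the new triangle count from the old one. All triangles avoiding $W$ cancel. An edge $uv$ inside $V$ now appears in only $M$ terms rather than about $n$, and its coefficient typically has order $\sqrt M$.
\end{example}

In general we take $r-s$ such differences, where $2\le s\le r-1$. This leaves a local sum with $N=Mn^s$, $D=O(Mn^{s-2})$ and variance $\Omega(Mn^{2s-2})$. With $M=1$, part (b) gives decay for $n^{1-s}\ll|\theta|\le cn^{2-s}$. These ranges just fail to overlap, and taking $M\approx n^{1/4}$ fills the gaps. When $s=2$ and $M=1$ the sum is linear, and the estimate extends to all $|\theta|\le\pi$.

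\subsection{Organization of this Paper}
Section~\ref{prelim} fixes notation. Section~\ref{main} deduces Theorems~\ref{sup} and~\ref{L1} from two estimates, one for each frequency range. The two tools are proved in Sections~\ref{localsec} and~\ref{decsec}, and the two estimates in Sections~\ref{smallsec} and~\ref{largesec}.

\section{Preliminaries and Notation}\label{prelim}

\subsection{The clique count}
We assume that $n$ is large. Unless stated otherwise, constants depend only on $r$ and $p$. For $e\in\binom{[n]}2$, let $x_e$ indicate that $e$ is an edge of $G(n,p)$, and for a set $S$ of pairs put $x^S=\prod_{e\in S}x_e$. Thus $f_r=\sum_{|A|=r}x^{\binom A2}$. We write
\[
\K=\frac{f_r-\mu}{\sigma},\qquad \varphi_\K(t)=\E e^{it\K},\qquad \gamma(u)=\frac{1}{\sqrt{2\pi}}e^{-u^2/2}.
\]
For sets $S,T$ of at most $\binom r2$ pairs,
\begin{equation}\label{cov}
\Cov(x^S,x^T)=p^{|S\cup T|}\bigl(1-p^{|S\cap T|}\bigr).
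\end{equation}
This is $0$ if $S$ and $T$ are disjoint, and otherwise it lies between a positive constant and $1$. There are $\Theta(n^{2r-2})$ pairs of $r$-sets with at least two common vertices, so $\sigma=\Theta(n^{r-1})$.

\subsection{Standard inequalities}
We have $|\E e^{i\theta x_e}|^2=1-4p(1-p)\sin^2(\theta/2)$, and $|\sin(\theta/2)|\ge|\theta|/\pi$ for $|\theta|\le\pi$. As $2/\pi^2>1/5$, it follows that
\begin{equation}\label{bern}
|\E e^{i\theta x_e}|\le \exp\bigl(-\theta^2\Var(x_e)/5\bigr)\qquad\text{for }|\theta|\le\pi.
\end{equation}
We also use the bounded differences inequality \cite{McD89}. If $Q$ is a function of at most $n$ independent random vectors, and changing any one of them changes $Q$ by at most $b$, then
\begin{equation}\label{mcd}
\Pr[Q\le \E Q-a]\le\exp\left(-\frac{2a^2}{nb^2}\right)\qquad\text{for }a>0.
\end{equation}

\section{Main Results}\label{main}

The following two estimates are proved in Sections~\ref{smallsec} and~\ref{largesec}.

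\begin{lem}\label{small}
There is a constant $c_1>0$ such that $\E e^{z\K}=\exp\bigl(z^2/2+O(|z|^3/n)\bigr)$ for all $z\in\mathbb{C}$ with $|z|\le c_1n$.
\end{lem}

\begin{lem}\label{large}
Fix $c>0$. Then $|\varphi_\K(t)|\le\exp(-\Omega(n^{1/4}))$ for $cn\le|t|\le\pi\sigma$, where the implied constant may depend on $c$.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{sup}]
Let $u=(m-\mu)/\sigma$. Since $f_r$ is integer valued, Fourier inversion gives
\[
\sigma\Pr[f_r=m]=\frac1{2\pi}\int_{-\pi\sigma}^{\pi\sigma}e^{-itu}\varphi_\K(t)\,dt,
\qquad
\gamma(u)=\frac1{2\pi}\int_{-\infty}^{\infty}e^{-itu}e^{-t^2/2}\,dt.
\]
By Lemma~\ref{small}, $\varphi_\K(t)=e^{-t^2/2+R}$ with $R=O(|t|^3/n)$ for $|t|\le c_1n$. Choose a constant $0<c\le c_1$ such that $|R|\le t^2/4$ for $|t|\le cn$. Since $|e^R-1|\le|R|e^{|R|}$,
\[
\int_{|t|\le cn}\bigl|\varphi_\K(t)-e^{-t^2/2}\bigr|\,dt=O\left(\frac1n\int_{-\infty}^\infty|t|^3e^{-t^2/4}\,dt\right)=O\left(\frac1n\right).
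\]
The range $|t|>cn$ contributes at most $\sigma\exp(-\Omega(n^{1/4}))$ to the first inversion integral, by Lemma~\ref{large}. It contributes $\exp(-\Omega(n^2))$ to the second. Hence $\sigma\Pr[f_r=m]=\gamma(u)+O(1/n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{L1}]
Put $a=\sqrt{2\log n}$. By Theorem~\ref{sup}, the $O(a\sigma)$ terms with $|m-\mu|\le a\sigma$ contribute $O(a/n)$. For the other terms we bound the two masses separately. Lemma~\ref{small} gives $\E e^{\pm a\K}=O(e^{a^2/2})$, so Markov's inequality gives $\Pr[|\K|>a]=O(e^{-a^2/2})=O(1/n)$. The Gaussian terms sum to at most $2\gamma(a)/\sigma+2\int_a^\infty\gamma(u)\,du=O(1/n)$.
\end{proof}

\section{Proof of Theorem~\ref{local}}\label{localsec}

Let $(I_j)$ be index sets satisfying the intersection condition in the definition of a local sum. Call $\Phi=\sum_j\Phi_j$ \emph{admissible} if each $\Phi_j$ is a complex function of $(x_e)_{e\in I_j}$ with $|\Phi_j|\le1/(4D)$.

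\begin{lem}\label{zerofree}
If $\Phi$ is admissible, then $\E e^\Phi\ne0$. Moreover, for every $j$ and every function $g$ of $(x_e)_{e\in I_j}$,
\[
\bigl|\E[ge^\Phi]\bigr|\le 2\max|g|\cdot\bigl|\E e^\Phi\bigr|.
\]
\end{lem}

\begin{proof}
We use induction on $|\bigcup_l I_l|$. The lemma is trivial if all the sets are empty, and the inequality is trivial if $I_j$ is empty. So fix $j$ with $I_j\neq\varnothing$. For $\eta\in\{0,1\}^{I_j}$, let $\Phi^\eta$ be $\Phi$ with the variables in $I_j$ set to $\eta$, and put $Z_\eta=\E e^{\Phi^\eta}$.

Take two assignments $\eta,\eta'$. For $0\le u\le1$, the sum $\Phi(u)=(1-u)\Phi^\eta+u\Phi^{\eta'}$ is admissible for the sets $I_l\setminus I_j$, so the induction hypothesis applies to it. In particular $Z(u)=\E e^{\Phi(u)}$ never vanishes. Its derivative is
\[
Z'(u)=\sum_l\E\bigl[(\Phi_l^{\eta'}-\Phi_l^{\eta})\,e^{\Phi(u)}\bigr].
\]
Only the at most $D$ indices with $I_l\cap I_j\ne\varnothing$ contribute, and $|\Phi_l^{\eta'}-\Phi_l^{\eta}|\le1/(2D)$. So the induction hypothesis gives $|Z'(u)/Z(u)|\le1$. Integrating over $u$, we see that the angle between the nonzero complex numbers $Z_\eta$ and $Z_{\eta'}$ is at most $1$.

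Now project all the $Z_\eta$ onto the direction of one of them. Since $\cos1>1/2$,
\[
\bigl|\E e^\Phi\bigr|=\bigl|\E_\eta Z_\eta\bigr|\ge\tfrac12\,\E_\eta|Z_\eta|>0,
\]
where $\eta$ has the distribution of $(x_e)_{e\in I_j}$. Finally, $|\E[ge^\Phi]|=|\E_\eta[g(\eta)Z_\eta]|\le\max|g|\cdot\E_\eta|Z_\eta|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{local}]
For $|z|\le1/(4D)$ the sum $zY$ is admissible. By Lemma~\ref{zerofree}, $h(z)=\log\E e^{zY}$ has an analytic branch on this disc with $h(0)=0$, and
\[
|h'(z)|=\frac{\bigl|\sum_j\E[Y_je^{zY}]\bigr|}{|\E e^{zY}|}\le2N.
\]
Cauchy's estimate for $h'$ gives $|h'''(z)|\le 2\cdot2N\cdot(8D)^2=256ND^2$ when $|z|\le1/(8D)$. Since $h'(0)=\E Y$ and $h''(0)=\Var(Y)$, part (a) follows from Taylor's theorem.

For (b), note that $\Var(Y)\le ND$, because at most $ND$ of the covariances $\Cov(Y_j,Y_l)$ are nonzero and each is at most $1$. So (a) applies to $z=i\theta$, and it gives $|R|\le\theta^2\Var(Y)/4$.
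\end{proof}

\section{Decoupling}\label{decsec}

Let $f$ be a real function of independent random vectors $X_0,X_1,\dots,X_k$, and let $\tilde X_1,\dots,\tilde X_k$ be independent copies of $X_1,\dots,X_k$. Write $\Delta_j$ for the operation that subtracts from a function the same function with $X_j$ replaced by $\tilde X_j$. The next lemma is from \cite{Ber18}; we include its proof.

\begin{lem}\label{dec}
$|\E e^{if}|^{2^k}\le\E e^{i\Delta_k\cdots\Delta_1f}$.
\end{lem}

\begin{proof}
By Cauchy--Schwarz, $|\E e^{if}|^2\le\E\bigl|\E_{X_1}e^{if}\bigr|^2=\E e^{i\Delta_1f}$. Apply the same step to $\Delta_1f$ and $X_2$, and continue up to $X_k$.
\end{proof}

\section{Bound for Small $t$}\label{smallsec}

\begin{proof}[Proof of Lemma~\ref{small}]
Each pair lies in at most $n^{r-2}$ sets of size $r$, so $f_r$ is an $(n^r,r^2n^{r-2})$-local sum. Apply Theorem~\ref{local}(a) with $z/\sigma$ in place of $z$. Since $\sigma=\Theta(n^{r-1})$, this is allowed for $|z|\le c_1n$, and $R=O(n^{3r-4}|z|^3/\sigma^3)=O(|z|^3/n)$.
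\end{proof}

\section{Bound for Large $t$}\label{largesec}

Lemma~\ref{large} follows from the next estimate by a choice of parameters.

\begin{lem}\label{scale}
There is a constant $c_2>0$ with the following property. Let $s$ and $M$ be integers with $2\le s\le r-1$ and $1\le M\le n^{1/4}$. Suppose that either
\[
\text{\textup{(i)} }\ |\theta|\le c_2M^{-2}n^{2-s},\qquad\text{or}\qquad\text{\textup{(ii)} }\ s=2,\ M=1\text{ and }|\theta|\le\pi.
\]
Then $|\E e^{i\theta f_r}|\le\exp(-\Omega(\theta^2Mn^{2s-2}))+\exp(-\Omega(\sqrt n))$.
\end{lem}

\begin{proof}[Proof of Lemma~\ref{large}]
Put $\theta=t/\sigma$, so that $|\varphi_\K(t)|=|\E e^{i\theta f_r}|$. Then $an^{2-r}\le|\theta|\le\pi$ for some constant $a=a(c)>0$, and we may assume $a\le c_2$. If $|\theta|\ge a$, use case (ii). Otherwise choose $s\in\{2,\dots,r-1\}$ with $an^{1-s}\le|\theta|\le an^{2-s}$, and use case (i) with
\[
M=1\quad\text{if }|\theta|\ge an^{3/2-s},\qquad\qquad M=\lfloor n^{1/4}\rfloor\quad\text{if }|\theta|<an^{3/2-s}.
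\]
In these three situations $\theta^2Mn^{2s-2}$ is at least $a^2n^2$, $a^2n$ and $a^2\lfloor n^{1/4}\rfloor$ respectively.
\end{proof}

\subsection{Setup}
Put $k=r-s$. Split the vertices into $U=\{1,\dots,\lfloor n/2\rfloor\}$ and $V=[n]\setminus U$. The two claims below are proved in Section~\ref{claims}.

\begin{claim}\label{book}
With probability $1-e^{-\Omega(n)}$ there are disjoint sets $W_1,\dots,W_k\subset U$, with $|W_j|=1$ for $j<k$ and $|W_k|=M$, such that any two vertices in different sets are adjacent.
\end{claim}

Reveal the pairs inside $U$. Suppose that such sets exist, choose them, and put $W=\bigcup_jW_j$. Let $B_0=\binom V2$, and for $1\le j\le k$ let $B_j$ be the set of pairs between $W_j$ and $V$. Now reveal all remaining pairs outside $B_0\cup\dots\cup B_k$. The sets $W_j$ depend only on the pairs inside $U$, so the unrevealed variables are still independent Bernoulli variables with mean $p$. From now on all probabilities are conditional on what has been revealed, and all bounds are uniform in it.

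For an $r$-set $A$ write $A_j=\binom A2\cap B_j$. Then $f_r=\sum_A\prod_{j=0}^kx^{A_j}$, where the sum is over the $r$-sets $A$ whose revealed pairs are all edges. Take $X_j=(x_e)_{e\in B_j}$ in Section~\ref{decsec}, with copies $\tilde X_j=(\tilde x_e)_{e\in B_j}$. The operation $\Delta_j$ acts only on the factor $x^{A_j}$, and it annihilates the term if $A$ misses $W_j$. Therefore
\[
F:=\Delta_k\cdots\Delta_1f_r=\sum_{A\in\F}c_A\,x^{A_0},\qquad c_A=\prod_{j=1}^k\bigl(x^{A_j}-\tilde x^{A_j}\bigr)\in\{0,\pm1\},
\]
where $\F$ is the family of $r$-sets that meet every $W_j$ and whose revealed pairs are all edges. The coefficients $c_A$ are functions of $y=(X_j,\tilde X_j)_{1\le j\le k}$, which is independent of $X_0$.

There are $M$ ways to pick one vertex from each $W_j$, and a member of $\F$ has $s$ further vertices. Hence
\begin{equation}\label{count}
\#\{A\in\F:A\supset J\}\le Mn^{s-|J|}\qquad\text{for }J\subset V,\ |J|\le2.
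\end{equation}
So for each fixed $y$, the function $F$ of $X_0$ is an $(N,D)$-local sum, with index sets $A_0$ and with
\[
N=Mn^s,\qquad D=r^2Mn^{s-2}.
\]
Let $Q=Q(y)=\Var(F\mid y)$ be its variance.

\begin{claim}\label{var}
There is a constant $c_3>0$ such that $Q\ge c_3Mn^{2s-2}$ with probability $1-\exp(-\Omega(\sqrt n))$.
\end{claim}

\subsection{Proof of Lemma~\ref{scale}}
Fix $y$ with $Q\ge c_3Mn^{2s-2}$. We show that in both cases
\begin{equation}\label{cond}
\bigl|\E[e^{i\theta F}\mid y]\bigr|\le\exp(-\theta^2Q/5).
\end{equation}
For case (i), set $c_2=c_3/(200r^4)$. Then $Q/(200ND^2)\ge c_2M^{-2}n^{2-s}$, so Theorem~\ref{local}(b) gives \eqref{cond}. In case (ii), every $A\in\F$ contains $W$, which has $r-2$ vertices. Thus $F$ is a constant plus $\sum_{e\in B_0}c_{W\cup e}\,x_e$. The coefficients lie in $\{0,\pm1\}$, so \eqref{cond} follows from \eqref{bern} and independence.

Lemma~\ref{dec}, Claim~\ref{var} and \eqref{cond} now give
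\[
\bigl|\E e^{i\theta f_r}\bigr|^{2^k}\le\E_y\bigl|\E[e^{i\theta F}\mid y]\bigr|\le\exp\bigl(-c_3\theta^2Mn^{2s-2}/5\bigr)+\exp(-\Omega(\sqrt n)).
\]
Taking $2^k$-th roots changes only the constants in the exponents. Averaging over the revealed pairs and adding the failure probability in Claim~\ref{book} proves the lemma. \qed

\subsection{Proofs of the Claims}\label{claims}

\begin{proof}[Proof of Claim~\ref{book}]
Let $U_0=U$. For $j=1,\dots,k-1$, let $w_j$ be the least vertex of $U_{j-1}$, and let $U_j$ be the set of its neighbors in $U_{j-1}$. No pair inside $U_{j-1}$ has been examined before step $j$. So, given the earlier steps, $|U_j|$ is binomial with parameters $|U_{j-1}|-1$ and $p$. Applying \eqref{mcd} at each step, with probability $1-e^{-\Omega(n)}$ we have $|U_{k-1}|\ge(p/2)^{k-1}|U|\ge M$. Take $W_j=\{w_j\}$ for $j<k$, and let $W_k$ be any $M$ vertices of $U_{k-1}$.
\end{proof}

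\begin{proof}[Proof of Claim~\ref{var}]
We have
\begin{equation}\label{Q}
Q=\sum_{A,A'\in\F}c_Ac_{A'}\Cov\bigl(x^{A_0},x^{A'_0}\bigr).
\end{equation}
The blocks $B_j$ are disjoint, and $\E[(x^S-\tilde x^S)(x^T-\tilde x^T)]=2\Cov(x^S,x^T)$. Hence
\[
\E Q=2^k\sum_{A,A'\in\F}\ \prod_{j=0}^k\Cov\bigl(x^{A_j},x^{A'_j}\bigr).
\]
By \eqref{cov} every term is nonnegative, and a term is $\Omega(1)$ if $A_j\cap A'_j\ne\varnothing$ for all $0\le j\le k$. To find such terms, pick one vertex from each $W_j$. Extend these $k$ vertices to $A$ and to $A'$ by two $s$-subsets of $V$ that share at least two vertices. The only revealed pairs of $A$ and $A'$ are those among the $k$ picked vertices, and these are edges, so $A,A'\in\F$. There are $\Omega(Mn^{2s-2})$ such choices. Thus $\E Q=\Omega(Mn^{2s-2})$.

For concentration, group the coordinates of $y$ into the independent vectors $y_v=(x_{vw},\tilde x_{vw})_{w\in W}$, one for each $v\in V$. Changing $y_v$ affects a term of \eqref{Q} only if $v\in A\cup A'$ and $A_0\cap A'_0\ne\varnothing$. By \eqref{count} there are at most $2Mn^{s-1}D$ such terms, and each changes by at most $2$. So \eqref{mcd} applies with $b=O(M^2n^{2s-3})$, and
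\[
\Pr\bigl[Q\le\tfrac12\E Q\bigr]\le\exp\left(-\Omega\left(\frac{M^2n^{4s-4}}{n\cdot M^4n^{4s-6}}\right)\right)=\exp\bigl(-\Omega(n/M^2)\bigr).
\]
Since $M\le n^{1/4}$, this is at most $\exp(-\Omega(\sqrt n))$.
\end{proof}

\begin{thebibliography}{LPRS16}

\bibitem[AM23]{AM23} P.~Ara\'ujo and L.~Mattos, \emph{Local central limit theorem for triangle counts in sparse random graphs}, arXiv:2307.09446.

\bibitem[Bar24]{Bar24} A.~Barvinok, \emph{On the zeros of partition functions with multi-spin interactions}, arXiv:2406.04179.

\bibitem[Ber16]{Ber16} R.~Berkowitz, \emph{A quantitative local limit theorem for triangles in random graphs}, arXiv:1610.01281.

\bibitem[Ber18]{Ber18} R.~Berkowitz, \emph{A local limit theorem for cliques in $G(n,p)$}, arXiv:1811.03527.

\bibitem[CHZ26]{CHZ26} A.~Cohen Antonir, I.~Hoshen and M.~Zhukovskii, \emph{A local central limit theorem for clique counts in sparse random graphs}, arXiv:2608.16882.

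\bibitem[ER60]{ER60} P.~Erd\H{o}s and A.~R\'enyi, \emph{On the evolution of random graphs}, Publ. Math. Inst. Hungar. Acad. Sci. \textbf{5} (1960), 17--61.

\bibitem[FMN13]{FMN13} V.~F\'eray, P.-L.~M\'eliot and A.~Nikeghbali, \emph{Mod-$\phi$ convergence I: Normality zones and precise deviations}, arXiv:1304.2934.

\bibitem[FMN17]{FMN17} V.~F\'eray, P.-L.~M\'eliot and A.~Nikeghbali, \emph{Mod-$\phi$ convergence, II: Estimates on the speed of convergence}, arXiv:1705.10485.

\bibitem[GK16]{GK16} J.~Gilmer and S.~Kopparty, \emph{A local central limit theorem for triangles in a random graph}, Random Structures Algorithms \textbf{48} (2016), 732--750.

\bibitem[JPSS22]{JPSS22} V.~Jain, W.~Perkins, A.~Sah and M.~Sawhney, \emph{Approximate counting and sampling via local central limit theorems}, Proceedings of STOC 2022.

\bibitem[LPRS16]{LPRS16} J.~L.~Lebowitz, B.~Pittel, D.~Ruelle and E.~R.~Speer, \emph{Central limit theorems, Lee--Yang zeros, and graph-counting polynomials}, J. Combin. Theory Ser. A \textbf{141} (2016), 147--183.

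\bibitem[McD89]{McD89} C.~McDiarmid, \emph{On the method of bounded differences}, Surveys in Combinatorics 1989, Cambridge University Press, 148--188.

\bibitem[RR15]{RR15} A.~R\"ollin and N.~Ross, \emph{Local limit theorems via Landau--Kolmogorov inequalities}, Bernoulli \textbf{21} (2015), 851--880.

\bibitem[Ruc88]{Ruc88} A.~Ruci\'nski, \emph{When are small subgraphs of a random graph normally distributed?}, Probab. Theory Related Fields \textbf{78} (1988), 1--10.

\bibitem[SS22]{SS22} A.~Sah and M.~Sawhney, \emph{Local limit theorems for subgraph counts}, J. London Math. Soc. \textbf{105} (2022); arXiv:2006.11369.

\bibitem[SSZ24]{SSZ24} A.~Sah, M.~Sawhney and D.~G.~Zhu, \emph{Local limit theorem for joint subgraph counts}, arXiv:2412.09535.

\end{thebibliography}

\end{document}
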